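\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Eul}{\mathbf{M}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness and stability for $\alpha$-dissipative Hunter--Saxton]{Uniqueness and sharp Lipschitz stability for $\alpha$-dissipative solutions of the two-component Hunter--Saxton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

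\begin{abstract}
We characterize the $\alpha$-dissipative solutions of the two-component Hunter--Saxton system by a local balance law in Eulerian coordinates. Solutions exist for every continuous $\alpha:\R\to[0,1]$, and we determine exactly which concave moduli of continuity of $\alpha$ guarantee uniqueness. Lipschitz continuity is enough, H\"older continuity is not. We also construct a time independent metric in which the solution semigroup has Lipschitz constant at most $C(1+t^2+Lt^5)\exp((LMt^2/4)^{1/3})$, where $L$ bounds $|\alpha'|$ and $M$ bounds the energy. The exponential factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem on the real line for the two-component Hunter--Saxton (2HS) system
\begin{subequations}\label{2HS}
\begin{align}
u_t+uu_x&=\frac14\Big(\int_{-\infty}^x(u_x^2+\rho^2)\,dz-\int_x^\infty(u_x^2+\rho^2)\,dz\Big),\label{2HSa}\\
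\rho_t+(u\rho)_x&=0.\label{2HSb}
\end{align}
\end{subequations}
For $\rho\equiv0$ this is the equation of Hunter and Saxton for waves in a nematic liquid crystal \cite{HS}. The full system occurs in Pavlov's work on dark matter \cite{P}.

Smooth solutions can break in finite time: $u_x$ tends to $-\infty$ along certain characteristics, while $u$ stays continuous. The energy density $u_x^2+\rho^2$ may then concentrate, and it is therefore recorded as a measure $\mu$. Keeping all the energy that takes part in the breaking leads to conservative solutions \cite{BHR,N}, and discarding it leads to dissipative solutions \cite{BC}. The $\alpha$-dissipative solutions, which go back to \cite{GHR}, lose the fraction $\alpha(x)$ of the energy that breaks at the position $x$.

Grunert and Nordli \cite{GN} constructed such solutions of \eqref{2HS} for Lipschitz continuous $\alpha$ with either $0\le\alpha<1$ or $\alpha\equiv1$. They proved stability in a time dependent family of metrics, with a Lipschitz constant of size $\exp(O(t^3))$. For $\rho\equiv0$ and the same class of $\alpha$, Grunert and Tandy \cite{GT1,GT2} obtained a single metric and a constant of size $e^{Ct}$. For conservative solutions with $\rho\equiv0$ there is also the Wasserstein type metric of \cite{CGH}, whose constant grows polynomially.

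These stability results concern the solutions produced by a particular construction. Uniqueness in Eulerian coordinates is a separate matter. For $\rho\equiv0$ it is proved in \cite{D} for dissipative solutions and in \cite{GLW,GH} for conservative ones, and it is listed as open for $\alpha$-dissipative solutions in \cite{CG}. Part of the problem is to find the right definition, as the following example shows.

\begin{example}\label{ex:intro}
Let $u_0(x)=e^{-x^2}$ and $\rho_0=0$. The characteristics of the conservative solution with $y(\xi,0)=\xi$ satisfy $y_\xi=(1+\frac t2u_0'(\xi))^2$, which has at most two zeros for each $t$. Hence $\mu(t)$ is absolutely continuous for every $t$, although waves break. In \cite[Definition 3.13]{GN} the prescribed loss is the fraction $\alpha$ of the singular part of $\mu(t-)$, so the conservative solution satisfies that definition for every admissible $\alpha$. For $\alpha\equiv\frac12$ the solution constructed in \cite{GN} is a different one, since it loses energy.
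\end{example}

Gao and Liu \cite{GL} recently settled uniqueness for \eqref{2HS} when $\alpha$ is constant. They recognize the energy that has already broken by the condition $\rho=0$, $u_x\ge2/t$, and prescribe its ratio to an auxiliary conserved measure. When $\alpha$ varies, this ratio depends on where the breaking took place. We look instead at the energy that is still going to break,
\begin{equation}\label{def:e}
e=u_x^2\,\one_{\{u_x<0,\ \rho=0\}}.
\end{equation}
It turns out that $-(e_t+(ue)_x)$ is a finite positive measure for every weak solution of \eqref{2HS}. We call a weak solution $\alpha$-dissipative if
\begin{equation}\label{balance}
\mu_t+(u\mu)_x=\alpha(x)\big(e_t+(ue)_x\big).
\end{equation}
This law is local and autonomous. It does not involve the auxiliary measure $\nu$ of \cite{GN}, which was the reason for the dichotomy imposed on $\alpha$ there, so $\alpha$ may take any values in $[0,1]$.

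In Section \ref{sec:lag} we solve the Lagrangian system of \cite{GN} for every continuous $\alpha:\R\to[0,1]$. The solution is unique if $\alpha$ has a concave modulus of continuity $\omega$ with
\begin{equation}\label{osgood}
\int_0^1\frac{dh}{(h^2\omega(h))^{1/3}}=\infty.
\end{equation}
If $\omega(h)=h|\log h|^p$ for small $h$, this means $p\le3$. In Section \ref{sec:eul} we prove that the weak solutions satisfying \eqref{balance} are exactly the images of the Lagrangian solutions. This gives the first main result, Theorem \ref{thm:unique}: $\alpha$-dissipative solutions exist, they are unique under \eqref{osgood}, and uniqueness fails for every concave modulus that violates \eqref{osgood}. We know of no earlier Eulerian uniqueness theorem for nonconstant $\alpha$, even for smooth $\alpha$ and $\rho\equiv0$.

Section \ref{sec:lip} contains the second main result, Theorem \ref{thm:main}. We define one metric on the set of all pairs $((u,\rho,\mu),\alpha)$ with $\alpha$ Lipschitz, and bound it from above and below by Eulerian quantities. If the energy is at most $M$ and $\|\alpha'\|_\infty\le L$, then the Lipschitz constant of the solution operator at time $t$ is at most
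\begin{equation}\label{def:K}
K(t)=C(1+t^2+Lt^5)\,e^{\lambda(t)},\qquad\lambda(t)=\Big(\frac{LMt^2}{4}\Big)^{1/3},
\end{equation}
where $C$ depends only on $L$ and $M$. The growth is thus subexponential, and at most quadratic for constant $\alpha$. The exponent $\lambda(t)$ is optimal, including the number $\frac14$. Our metric is not one of those in \cite{GN,GT1,GT2}, and we do not claim that it is equivalent to them. The examples behind both optimality statements are collected in Appendix \ref{sec:ex}.

\section{Existence and uniqueness of solutions in Lagrangian coordinates}\label{sec:lag}

We use the variables of \cite{GN}, except for the auxiliary function $H$. In return we allow $y_\xi$ and $V_\xi$ to vanish simultaneously, which is what happens to a particle that has lost all its energy. Functions defined almost everywhere are always represented by Borel functions.

\begin{definition}[Lagrangian coordinates]\label{def:F}
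Let $\F$ be the set of $X=(y,U,r,V)$ with
\begin{itemize}
\item[(i)] $y-\Id,U,V\in W^{1,\infty}(\R)$, $r\in L^\infty(\R)$, and $V(-\infty)=0$,
\item[(ii)] $y_\xi\ge0$, $V_\xi\ge0$, and $y_\xi V_\xi=U_\xi^2+r^2$ almost everywhere.
\end{itemize}
The energy of $X$ is $V_\infty=V(+\infty)$. Its breaking time and breaking energy are
\[
\tau=\begin{cases}-2U_\xi/V_\xi,&\text{if }U_\xi<0\text{ and }r=0,\\ \infty,&\text{otherwise},\end{cases}
\qquad E=V_\xi\one_{\{\tau<\infty\}}.
\]
\end{definition}

Let $X_0\in\F$ have breaking time $\tau$ and breaking energy $E_0$. Suppose for the moment that we are told which fraction $a(\xi)\in[0,1]$ of its energy each particle loses. Then the evolution $X^a(t)=(y,U,r,V)(t)$ with $X^a(0)=X_0$ is defined by
\begin{equation}\label{lagsys}
y_t=U,\quad U_t=\tfrac12V-\tfrac14V_\infty,\quad r_t=0,\quad
V(\xi,t)=\int_{-\infty}^\xi\big(V_{0,\xi}-aE_0\one_{\{\tau\le t\}}\big)\,d\eta.
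\end{equation}
In particular $|U_t|\le\frac14V_{0,\infty}$. With the notation
\begin{equation}\label{def:P}
P_j(\xi,t)=t^jV_{0,\xi}(\xi)-a(\xi)(t-\tau(\xi))_+^jE_0(\xi),\qquad j=1,2,
\end{equation}
integration in time gives
\begin{subequations}\label{explicit}
\begin{align}
U(\xi,t)&=U_0(\xi)+\frac14\int_\R\sgn(\xi-\eta)P_1(\eta,t)\,d\eta,\label{explicitU}\\
y(\xi,t)&=y_0(\xi)+tU_0(\xi)+\frac18\int_\R\sgn(\xi-\eta)P_2(\eta,t)\,d\eta.\label{explicity}
\end{align}
\end{subequations}

\begin{lemma}\label{lem:invariant}
For every Borel function $a:\R\to[0,1]$ and every $t>0$ we have $X^a(t)\in\F$. Up to null sets, the breaking time of $X^a(t)$ is $\tau-t$ on $\{\tau>t\}$ and $\infty$ elsewhere, its breaking energy is $E_0\one_{\{\tau>t\}}$, and $\{y_\xi(t)=0<V_\xi(t)\}\subseteq\{\tau=t\}$.
\end{lemma}

\begin{proof}
Property (i) follows from \eqref{explicit}, which also gives $U_\xi=U_{0,\xi}+\frac12P_1$ and $y_\xi=y_{0,\xi}+tU_{0,\xi}+\frac14P_2$. Where $\tau<\infty$ we have $U_{0,\xi}=-\frac12\tau V_{0,\xi}$ and $y_{0,\xi}=\frac14\tau^2V_{0,\xi}$. Hence
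\begin{equation}\label{parabola}
U_\xi=\tfrac12(t-\tau)V_\xi,\qquad y_\xi=\tfrac14(t-\tau)^2V_\xi,\qquad r=0,
\end{equation}
and all claims can be read off. Where $\tau=\infty$ we have $P_j=t^jV_{0,\xi}$, and expanding gives $y_\xi V_\xi=U_\xi^2+r^2$. If $V_{0,\xi}=0$, then $U_\xi=0$ and $y_\xi=y_{0,\xi}\ge0$. If $V_{0,\xi}>0$, then $r\ne0$ or $U_\xi>U_{0,\xi}\ge0$, and so $y_\xi>0$. In both cases the breaking time remains infinite.
\end{proof}

\begin{definition}\label{def:lagsol}
Let $\alpha:\R\to[0,1]$ be continuous. We call $X^a$ a Lagrangian $\alpha$-dissipative solution with initial data $X_0$ if
\begin{equation}\label{fixed}
a(\xi)=\alpha\big(y(\xi,\tau(\xi))\big)\quad\text{for almost every $\xi$ with }\tau(\xi)<\infty.
\end{equation}
\end{definition}

This is the system studied in \cite{GN}, with the convention of \cite{GT2} that no energy is removed at $t=0$.

\begin{lemma}\label{lem:exist}
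For every continuous $\alpha:\R\to[0,1]$ and every $X_0\in\F$ there is a Lagrangian $\alpha$-dissipative solution.
\end{lemma}

\begin{proof}
The set $\mathcal K=\{a\in L^2(E_0\,d\xi)\mid0\le a\le1\}$ is convex, closed, and weakly sequentially compact. The right hand side of \eqref{fixed}, with $y$ given by \eqref{explicity}, defines a map of $\mathcal K$ into itself. If $a_n\rightharpoonup a$ in $\mathcal K$, then the corresponding functions $y_n$ converge to $y$ at every $(\xi,t)$. By dominated convergence the images of $a_n$ converge strongly to the image of $a$. The map is therefore continuous with compact range, and Schauder's theorem provides a fixed point.
\end{proof}

By \eqref{explicity}, an error in the energy lost at time $s$ affects the positions at time $t$ only through the factor $(t-s)^2$. The next lemma exploits this. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ whose only zero is $0$. We say that $\alpha$ has modulus $\omega$ if $|\alpha(x)-\alpha(x')|\le\omega(|x-x'|)$ for all $x,x'$. For $dm=ds$, condition \eqref{osgood} is the generalized Osgood condition known from Volterra equations \cite{G,MO}. Here $m$ will be the distribution of the breaking times, of which we only know the mass.

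\begin{lemma}\label{lem:gronwall}
Let $m$ be a positive measure on $(0,T]$ of mass at most $M$, and let $\delta:[0,T]\to[0,\infty)$ be continuous.
\begin{itemize}
\item[(i)] If $A,L\ge0$ and $\delta(t)\le A+\frac L8\int_{(0,t]}(t-s)^2\delta(s)\,dm(s)$ on $[0,T]$, then $\delta\le A\exp((LMT^2/4)^{1/3})$ on $[0,T]$.
\item[(ii)] If $\delta(t)\le\frac18\int_{(0,t]}(t-s)^2\omega(\delta(s))\,dm(s)$ on $[0,T]$ for a modulus $\omega$ that satisfies \eqref{osgood}, then $\delta\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case let $\Phi(t)$ be the right hand side of the assumed inequality. Then $\Phi$ is $C^1$, $\Phi'$ is Lipschitz with $\Phi'(0)=0$, and $\Phi''$ is nonnegative and nondecreasing.

(i) We may assume $A>0$. We have $\Phi''(t)=\frac L4\int_{(0,t]}\delta\,dm$. Integration by parts and Fubini's theorem give
\[
\int_0^T\frac{\Phi'^3}{\Phi^3}\,dt=-\frac{\Phi'(T)^2}{2\Phi(T)^2}+\int_0^T\frac{\Phi'\Phi''}{\Phi^2}\,dt
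\le\frac L4\int_{(0,T]}\frac{\delta(s)}{\Phi(s)}\,dm(s)\le\frac{LM}4.
\]
By H\"older's inequality, $\log(\Phi(T)/A)=\int_0^T\Phi'/\Phi\,dt\le T^{2/3}(LM/4)^{1/3}$.

(ii) Suppose that $h_1=\Phi(T)>0$, and let $t_0$ be the largest zero of $\Phi$. Then $\delta=0$ on $[0,t_0]$, $\Phi'(t_0)=0$, and $\Phi'>0$ on $(t_0,T]$. Since $\Phi''$ is nondecreasing, $\Phi'(t)^2=2\int_{t_0}^t\Phi'\Phi''\,ds\le2\Phi(t)\Phi''(t)$. Using $\Phi''(t)=\frac14\int_{(t_0,t]}\omega(\delta)\,dm$ and Fubini's theorem, we find
\[
\int_{t_0}^T\frac{\Phi'^3\,\omega'(\Phi)}{\Phi\,\omega(\Phi)^2}\,dt
\le2\int_{t_0}^T\Phi''\,\frac{\omega'(\Phi)\Phi'}{\omega(\Phi)^2}\,dt
\le\frac12\int_{(t_0,T]}\frac{\omega(\delta(s))}{\omega(\Phi(s))}\,dm(s)\le\frac M2.
\]
Put $\theta(h)=h\omega'(h)/\omega(h)$, which lies in $[0,1]$ by concavity. H\"older's inequality and the substitution $h=\Phi(t)$ yield
\[
\int_0^{h_1}\frac{\theta^{1/3}\,dh}{(h^2\omega)^{1/3}}\le\Big(\frac{MT^2}2\Big)^{1/3}.
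\]
Moreover, $(1-\theta)(h^2\omega)^{-1/3}$ is the derivative of the nonnegative function $3(h/\omega)^{1/3}$, so it is integrable on $(0,h_1)$ as well. As $\theta^{1/3}+1-\theta\ge1$, this contradicts \eqref{osgood}.
\end{proof}

\begin{corollary}\label{cor:lagunique}
If $\alpha:\R\to[0,1]$ has a modulus that satisfies \eqref{osgood}, then each $X_0\in\F$ has exactly one Lagrangian $\alpha$-dissipative solution.
\end{corollary}

\begin{proof}
For two solutions put $\delta(t)=\|y(t)-\bar y(t)\|_\infty$. By \eqref{explicity} and \eqref{fixed}, Lemma \ref{lem:gronwall}(ii) applies with the push-forward measure $m=\tau_\#(E_0\,d\xi)$. Thus $y=\bar y$, and then $aE_0=\bar aE_0$ by \eqref{fixed}.
\end{proof}

\section{Existence and uniqueness of solutions in Eulerian coordinates}\label{sec:eul}

We first relate $\F$ to the Eulerian variables. Then we show that \eqref{balance} makes sense for every weak solution, and finally that it singles out the solutions of Section \ref{sec:lag}.

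\begin{definition}[Eulerian coordinates]
Let $\D$ be the set of $Y=(u,\rho,\mu)$ such that $u\in L^\infty(\R)$, $u_x,\rho\in L^2(\R)$, and $\mu$ is a finite positive Radon measure with $\mu_{ac}=(u_x^2+\rho^2)\,dx$. Let $\D^M=\{Y\in\D\mid\mu(\R)\le M\}$. For $Y\in\D$ we define $e$ by \eqref{def:e}.
\end{definition}

We will use some standard facts about a nondecreasing Lipschitz surjection $y:\R\to\R$. Let $Q$ be the set where $y_\xi$ exists and is positive. Then $y_\#(y_\xi\,d\xi)=dx$, the set $y(\R\setminus Q)$ is null, and each $\xi\in Q$ is the only preimage of $y(\xi)$. Hence, for $k\in L^1_{\rm loc}(\R)$, the absolutely continuous part of $y_\#(k\,d\xi)$ is $y_\#(k\one_Q\,d\xi)$, and its density $\hat k$ is determined by $(\hat k\circ y)y_\xi=k\one_Q$. If $\phi$ is locally absolutely continuous, then so is $\phi\circ y$, with derivative $(\phi'\circ y)y_\xi$. Products of this kind are read as zero outside $Q$.

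\begin{definition}
Define $\Eul:\F\to\D$ by $\Eul(y,U,r,V)=(u,\rho,\mu)$, where
\[
u\circ y=U,\qquad\rho\,dx=y_\#(r\,d\xi),\qquad\mu=y_\#(V_\xi\,d\xi).
\]
We call $X$ a representative of $\Eul(X)$.
\end{definition}

This is the usual mapping \cite{HR,N,GN}. It remains well defined on our larger set $\F$, because $U_\xi=r=0$ almost everywhere outside $Q$. Indeed, $U$ is then constant on the level sets of $y$, and the facts above give, almost everywhere,
\begin{equation}\label{dictionary}
\begin{gathered}
U_\xi=(u_x\circ y)y_\xi,\qquad r=(\rho\circ y)y_\xi,\qquad V_\xi\one_Q=\big((u_x^2+\rho^2)\circ y\big)y_\xi,\\
E=(e\circ y)y_\xi,\qquad\tau=-2/(u_x\circ y)\ \text{ on }\{E>0\}.
\end{gathered}
\end{equation}
So $\Eul(X)\in\D$. The monotonicity of $y$ also gives
\begin{equation}\label{sandwich}
\mu\big((-\infty,y(\xi))\big)\le V(\xi)\le\mu\big((-\infty,y(\xi)]\big)\quad\text{for all }\xi.
\end{equation}

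Since elements of $\F$ may be constant on intervals, we admit relabelings that are not invertible.

\begin{definition}
Let $G$ be the set of nondecreasing $f$ with $f-\Id\in W^{1,\infty}(\R)$. For $X\in\F$ and $f\in G$ put $X\bullet f=(y\circ f,U\circ f,(r\circ f)f_\xi,V\circ f)$.
\end{definition}

The chain rule and a change of variables show that $X\bullet f\in\F$ and $\Eul(X\bullet f)=\Eul(X)$.

\begin{proposition}\label{prop:rep}
\textup{(i)} Any $Y,\bar Y\in\D$ have representatives $X,\bar X$ with $y=\bar y$ and $\|V_\xi-\bar V_\xi\|_1=|\mu-\bar\mu|(\R)$.

\textup{(ii)} If $\Eul(X)=\Eul(\bar X)$, then $X\bullet f=\bar X\bullet\bar f$ for some $f,\bar f\in G$.
\end{proposition}

\begin{proof}
(i) Let $y(\xi)=\sup\{x\mid x+(\mu+\bar\mu)((-\infty,x))<\xi\}$. Then $y\in G$, and $y_\#(d\xi)=dx+\mu+\bar\mu$. Let $k\in[0,1]$ be the density of $\mu$ with respect to this measure. Put $U=u\circ y$, $r=(\rho\circ y)y_\xi$, and $V(\xi)=\int_{-\infty}^\xi k\circ y\,d\eta$. Then $y_\#(V_\xi\,d\xi)=\mu$, and comparing absolutely continuous parts gives $V_\xi\one_Q=((u_x^2+\rho^2)\circ y)y_\xi$. Thus $y_\xi V_\xi=U_\xi^2+r^2$, so that $U_\xi$ and $r$ are bounded and $X$ represents $Y$. Define $\bar X$ in the same way. Then $\|V_\xi-\bar V_\xi\|_1=\int|k-\bar k|\circ y\,d\xi=|\mu-\bar\mu|(\R)$.

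(ii) The functions $\phi=y+V$ and $\bar\phi=\bar y+\bar V$ belong to $G$. The compact intervals $I_c=\frac12(\phi^{-1}(c)+\bar\phi^{-1}(c))$, $c\in\R$, are disjoint and move to the right as $c$ increases. They cover $\R$, since $\eta\mapsto\phi(\eta)-\bar\phi(2\xi-\eta)$ has a zero for each $\xi$. On $I_c$ let $f$ and $\bar f$ be the nondecreasing affine maps onto $\phi^{-1}(c)$ and $\bar\phi^{-1}(c)$. Then $f$ and $\bar f$ are nondecreasing and $f+\bar f=2\,\Id$, so both are Lipschitz. Also $\phi\circ f=\bar\phi\circ\bar f$, so $f-\bar f$ is bounded. Hence $f,\bar f\in G$.

After relabeling by $f$ and $\bar f$ we have $y+V=\bar y+\bar V$. If $y(\xi)<\bar y(\xi)$, then \eqref{sandwich} gives $V(\xi)\le\bar V(\xi)$, a contradiction. By symmetry $y=\bar y$. Then $V=\bar V$, $U=u\circ y=\bar U$, and $r=\bar r$ by \eqref{dictionary}.
\end{proof}

Our notion of weak solution imposes nothing on the evolution of the energy.

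\begin{definition}\label{def:weak}
A map $t\mapsto(u,\rho,\mu)(t)$ from $[0,\infty)$ to $\D$ is a weak solution of \eqref{2HS} if
\begin{itemize}
\item[(i)] $u$ is continuous on $\R\times[0,\infty)$, and $\|u(t)\|_\infty+\mu(t)(\R)$ is locally bounded,
\item[(ii)] $\rho(t)$ is weakly continuous in $L^2(\R)$, and $\mu(t)$ is weak$*$ right continuous,
\item[(iii)] $\mu(t)$ is absolutely continuous for almost every $t$, and \eqref{2HS} holds in the sense of distributions on $\R\times(0,\infty)$.
\end{itemize}
Its value $(u_0,\rho_0,\mu_0)$ at $t=0$ is the initial data.
\end{definition}

As $x$-derivatives of continuous functions of $(x,t)$, both $u_x$ and $\rho$ have jointly Borel representatives. A \emph{characteristic} is a $C^1$ solution of $\dot\gamma=u(\gamma,t)$ on $[0,\infty)$. By Peano's theorem at least one passes through every point. Maxima, minima, and locally uniform limits of characteristics are characteristics. We write $\gamma_x$ for the minimal characteristic with $\gamma_x(0)=x$. It is nondecreasing in $x$, so $(x,t)\mapsto\gamma_x(t)$ is a Borel function.

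For $\rho\equiv0$ the next two lemmas are due to Dafermos \cite{D} and to Cie\'slak and Jamr\'oz \cite{CJ}, respectively. We include the short proofs.

\begin{lemma}\label{lem:char}
For every characteristic $\gamma$ of a weak solution, $\dot\gamma$ is locally Lipschitz and
\begin{equation}\label{newton}
\ddot\gamma(t)=\tfrac12\mu(t)\big((-\infty,\gamma(t))\big)-\tfrac14\mu(t)(\R)\quad\text{for almost every }t.
\end{equation}
For any two characteristics, $\int_{\gamma(t)}^{\bar\gamma(t)}\rho(x,t)\,dx$ is independent of $t$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,-1]$ and $\Theta=1$ on $[1,\infty)$, and let $\Theta_\eps(x)=\Theta(x/\eps)$. Let $S$ be the right hand side of \eqref{2HSa}. In the sense of distributions in $t$,
\[
\frac d{dt}\int u\,\Theta_\eps'(x-\gamma)\,dx=\frac12\int(u-\dot\gamma)^2\,\Theta_\eps''(x-\gamma)\,dx+\int S\,\Theta_\eps'(x-\gamma)\,dx.
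\]
For $|x-\gamma|\le\eps$ we have $(u-\dot\gamma)^2\le\eps\kappa_\eps(t)$, where $\kappa_\eps(t)=\int_{|x-\gamma|\le\eps}u_x^2\,dx$. The first term on the right is therefore $O(\kappa_\eps(t))$, and dominated convergence gives \eqref{newton}. Testing \eqref{2HSb} with $\Theta_\eps(x-\gamma)-\Theta_\eps(x-\bar\gamma)$ produces two terms of the form $\int\rho(u-\dot\gamma)\Theta'_\eps(x-\gamma)\,dx=O(\|\rho\|_2\kappa_\eps^{1/2})$. So the continuous function $\int_\gamma^{\bar\gamma}\rho\,dx$ has derivative zero.
\end{proof}

Let $\Omega$ be the set of $x$ at which $u_0'(x)$ exists and is negative. For $x\in\Omega$ put $\tau_0(x)=-2/u_0'(x)$.

\begin{lemma}\label{lem:notouch}
A characteristic starting at $x\in\Omega$ meets no characteristic with a different starting point during $[0,\tau_0(x))$. For all but countably many $x\in\Omega$, every characteristic starting at $x$ equals $\gamma_x$ on $[0,\tau_0(x)]$.
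\end{lemma}

\begin{proof}
Let $t<\tau_0(x)$, and let $\gamma$ and $\bar\gamma$ start at $x$ and at $\bar x>x$. The case $\bar x<x$ is symmetric. We may replace $\bar\gamma$ by $\min(\bar\gamma,\gamma_{x'})$ with $x'\in(x,\bar x)$ close to $x$. Thus we can assume that $h=\bar\gamma-\gamma$ satisfies $1+t\dot h(0)/(2h(0))>0$. As long as $h>0$, \eqref{newton} and the Cauchy--Schwarz inequality give $\ddot h\ge\frac12\int_\gamma^{\bar\gamma}u_x^2\,dx\ge\dot h^2/(2h)$. This says that $\sqrt h$ is convex. Hence $\sqrt{h(s)}\ge\sqrt{h(0)}\,(1+s\dot h(0)/(2h(0)))$, and $h$ has no zero in $[0,t]$.

Now fix a rational $t>0$. For $x\in\Omega$ with $\tau_0(x)>t$, take the convex hull of the values at time $t$ of all characteristics starting at $x$. By the first part these intervals are pairwise disjoint, so at most countably many have positive length. The second claim follows by continuity.
\end{proof}

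The key observation is that in any weak solution the density $e$ is transported until it breaks, and is never created. Related dissipation measures, built from the negative part of $u_x$, were studied for the Camassa--Holm equation by Jamr\'oz \cite{J}.

\begin{proposition}\label{prop:breaking}
For every weak solution and every $t\ge0$,
\begin{equation}\label{transport-e}
e(t)\,dx=\big(x\mapsto\gamma_x(t)\big)_\#\big(e_0\one_{\{\tau_0>t\}}\,dx\big).
\end{equation}
Consequently $e_t+(ue)_x=-b$ on $\R\times(0,\infty)$, where $b$ is the finite positive measure
\begin{equation}\label{def:b}
b=\big(x\mapsto(\gamma_x(\tau_0(x)),\tau_0(x))\big)_\#(e_0\,dx).
\end{equation}
\end{proposition}

\begin{proof}
Fix $T>0$ and restrict all characteristics to $[0,T]$. We first cover the strip $\R\times[0,T]$ by an ordered Lipschitz family of them. By Zorn's lemma there is a maximal set $\mathcal C$ of characteristics that is totally ordered by the pointwise order. Give $\gamma\in\mathcal C$ the label $\gamma(0)+\gamma(T)$. If $\gamma\le\bar\gamma$, then $\bar\gamma-\gamma$ is convex by \eqref{newton}, so it is bounded by the difference of the labels. Hence the label determines the member. The set of labels is closed, because a uniform limit of members is comparable with every member.

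Suppose that $\xi\in\R$ is not a label. Let $\gamma^-$ and $\gamma^+$ be the members with the nearest labels below and above $\xi$, read as $-\infty$ or $+\infty$ if there is none. Choose a point $(x,t)$ with $\gamma^-(t)<x<\gamma^+(t)$ and a characteristic $\gamma$ through it. Then $\max(\gamma^-,\min(\gamma,\gamma^+))$ could be added to $\mathcal C$, a contradiction. So every $\xi\in\R$ labels a member $z(\xi,\cdot)$. For each $t$ the function $z(\cdot,t)$ is nondecreasing and $1$-Lipschitz. It is onto, since $z-\xi/2$ is bounded.

Next we differentiate with respect to $\xi$. Put $z_0=z(\cdot,0)$, $r=(\rho_0\circ z_0)z_{0,\xi}$, and $q=((u_x^2+\rho^2)\circ z)z_\xi\in L^1(\R\times(0,T))$. For almost every $\xi$ the function
\[
J(\xi,t)=z_{0,\xi}(\xi)+t\,(u_0\circ z_0)_\xi(\xi)+\frac12\int_0^t(t-s)q(\xi,s)\,ds
\]
is convex in $t$ and belongs to $W^{2,1}(0,T)$. Apply Lemma \ref{lem:char} to $z(\xi_1,\cdot)$ and $z(\xi_2,\cdot)$. It shows that the integrals of $J$, $J_t$, and $r$ over $[\xi_1,\xi_2]$ equal those of $1$, $u_x$, and $\rho$ over $[z(\xi_1,t),z(\xi_2,t)]$. Thus, for every $t$ and almost every $\xi$,
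\begin{equation}\label{Jrel}
J=z_\xi,\qquad J_t=(u_x\circ z)J,\qquad r=(\rho\circ z)J.
\end{equation}
By Fubini's theorem, for almost every $\xi$ we have $2JJ_{tt}=Jq=J_t^2+r^2$ for almost every $t$. Fix such a $\xi$. On each time interval where $J>0$, the function $(J_t^2+r^2)/J$ then has derivative zero, and $2J_{tt}$ equals its constant value.

Let $\hat E=J_t^2/J$ where $J>0$, $J_t<0$, and $r=0$, and let $\hat E=0$ elsewhere. If $\hat E(\xi,t)>0$ for some $t$, then $\hat E(\xi,0)>0$ by convexity. If $\hat E(\xi,0)=k>0$, then $J=\frac k4(t-t^*)^2$ up to the time $t^*=-2J(\xi,0)/J_t(\xi,0)$, and $J_t\ge0$ afterwards by convexity. By \eqref{Jrel}, $t^*=\tau_0(z_0(\xi))$ and $\hat E=(e\circ z)z_\xi$. We conclude that, for every $t$ and almost every $\xi$,
\[
e(z(\xi,t),t)\,z_\xi(\xi,t)=e_0(z_0(\xi))\,z_{0,\xi}(\xi)\,\one_{\{\tau_0(z_0(\xi))>t\}}.
\]
By Lemma \ref{lem:notouch}, $z(\xi,t)=\gamma_{z_0(\xi)}(t)$ for almost every $\xi$ at which the right hand side is positive. Pushing both sides forward by $z(\cdot,t)$ gives \eqref{transport-e}. Finally, for $\phi\in C_c^\infty(\R\times(0,\infty))$,
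\[
\iint(\phi_t+u\phi_x)e\,dx\,dt=\int_\Omega e_0(x)\int_0^{\tau_0(x)}\frac d{dt}\phi(\gamma_x(t),t)\,dt\,dx=\int\phi\,db.\qedhere
\]
\end{proof}

The product in \eqref{balance} is now well defined.

\begin{definition}\label{def:alpha}
Let $\alpha:\R\to[0,1]$ be continuous. A weak solution is $\alpha$-dissipative if $\mu_t+(u\mu)_x=-\alpha(x)b$ in the sense of distributions on $\R\times(0,\infty)$, where $b=-(e_t+(ue)_x)$.
\end{definition}

\begin{proposition}\label{prop:LtoE}
If $X(t)$ is a Lagrangian $\alpha$-dissipative solution, then $\Eul(X(t))$ is an $\alpha$-dissipative solution.
\end{proposition}

\begin{proof}
Let $M=V_{0,\infty}$. Then $\mu(t)(\R)\le M$ and $\|u(t)\|_\infty\le\|u_0\|_\infty+\frac14Mt$. We have $|u(x,t)-u(x',t)|\le\sqrt{M|x-x'|}$, and $y$ and $U$ are continuous in $t$ uniformly in $\xi$. Hence $u$ is continuous. Definition \ref{def:weak}(ii) follows by dominated convergence, using test functions in $C_c(\R)$ and the bound $\|\rho\|_2^2\le M$. By Lemma \ref{lem:invariant}, $\mu(t)$ is absolutely continuous unless $t=0$ or $t$ is an atom of $\tau_\#(E_0\,d\xi)$. Outside this countable set of times, \eqref{sandwich} gives $U_t=S\circ y$, where $S$ is the right hand side of \eqref{2HSa}.

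Let $\phi\in C_c^\infty(\R\times(0,\infty))$ and $\Phi(\xi,t)=\phi(y(\xi,t),t)$. As in \cite{GN}, equation \eqref{2HSa} follows by integrating the identity
\[
\big((u\phi_t+\tfrac12u^2\phi_x+S\phi)\circ y\big)y_\xi=(U\Phi y_\xi)_t-(\tfrac12U^2\Phi)_\xi.
\]
The measures $\rho\,dx$, $e\,dx$, and $\mu$ are the images under $y(t)$ of the densities $r_0$, $E_0\one_{\{\tau>t\}}$, and $V_{0,\xi}-aE_0\one_{\{\tau\le t\}}$. Since $(\phi_t+u\phi_x)\circ y=\Phi_t$, the space-time integrals of $\phi_t+u\phi_x$ against these three measures are
\[
0,\qquad\int E_0(\xi)\Phi(\xi,\tau(\xi))\,d\xi,\qquad\int a(\xi)E_0(\xi)\Phi(\xi,\tau(\xi))\,d\xi.
\]
The first gives \eqref{2HSb}, the second identifies $b$, and the third equals $\int\alpha\phi\,db$ by \eqref{fixed}.
\end{proof}

For the converse we have to choose among the many characteristics that leave a breaking point. For conservative solutions this is done with the help of the energy \cite{BCZ,GLW,GH}. We need a version of that idea for an arbitrary transported measure.

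\begin{lemma}\label{lem:quantile}
Let $u$ belong to a weak solution. Let $\sigma(t)$, $t\ge0$, be a weak$*$ right continuous family of positive measures with locally bounded mass, such that $\sigma_t+(u\sigma)_x=0$ on $\R\times(0,\infty)$. Then $\sigma(t)(\R)$ is constant. If $\sigma(0)((-\infty,x_0))\le c\le\sigma(0)((-\infty,x_0])$, then some characteristic $\gamma$ starting at $x_0$ satisfies
\[
\sigma(t)\big((-\infty,\gamma(t))\big)\le c\le\sigma(t)\big((-\infty,\gamma(t)]\big)\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
By right continuity, $\int\phi\,d\sigma(t)=\int\phi\,d\sigma(0)+\int_0^t\int u\phi'\,d\sigma(s)\,ds$ for all $t\geq0$ and $\phi\in C_c^\infty(\R)$. A cutoff extends this to smooth $\phi$ with $\phi$ and $\phi'$ bounded. In particular the mass is constant and $\sigma$ is weak$*$ continuous. With $\Theta_\eps$ from the proof of Lemma \ref{lem:char}, the function $F(x,t)=\int\Theta_\eps(x-x')\,d\sigma(t)(x')$ is $C^1$, and
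\begin{equation}\label{Fbounds}
\sigma(t)\big((-\infty,x-\eps]\big)\le F(x,t)\le\sigma(t)\big((-\infty,x+\eps)\big).
\end{equation}
Choose a continuous function $N$ with $N(t)^2\ge\mu(t)(\R)$. Then
\[
|F_t+uF_x|=\Big|\int\big(u(x,t)-u(x',t)\big)\Theta_\eps'(x-x')\,d\sigma(t)(x')\Big|\le N\sqrt\eps\,F_x.
\]
By \eqref{Fbounds} there is $x_\eps\in[x_0-\eps,x_0+\eps]$ with $F(x_\eps,0)=c$. Put $\chi(s)=\max(-1,\min(s,1))$, and let $\gamma^\eps$ solve
\[
\dot\gamma^\eps=u(\gamma^\eps,t)-N(t)\sqrt\eps\,\chi\Big(\frac{F(\gamma^\eps,t)-c}\eps\Big),\qquad\gamma^\eps(0)=x_\eps.
\]
The derivative of $F(\gamma^\eps(t),t)$ is nonpositive when $F\ge c+\eps$ and nonnegative when $F\le c-\eps$. Hence $|F(\gamma^\eps(t),t)-c|\le\eps$ for all $t$. By the Arzel\`a--Ascoli theorem, $\gamma^\eps$ converges locally uniformly to a characteristic along a sequence $\eps\to0$, and \eqref{Fbounds} gives the claim.
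\end{proof}

\begin{proposition}\label{prop:EtoL}
Let $(u,\rho,\mu)$ be an $\alpha$-dissipative solution, and let $X_0$ be any representative of its initial data. Then $(u,\rho,\mu)(t)=\Eul(X(t))$ for all $t\ge0$, where $X$ is a Lagrangian $\alpha$-dissipative solution with initial data $X_0$.
\end{proposition}

\begin{proof}
The idea is to subtract from $\mu$ the energy that will be lost in the future. Let $\Gamma(\eta,t)=\gamma_{y_0(\eta)}(t)$. Put $a(\eta)=\alpha(\Gamma(\eta,\tau(\eta)))$ if $\tau(\eta)<\infty$, and $a(\eta)=0$ otherwise. Let $X^a=(y,U,r,V)$ be given by \eqref{lagsys}, and define
\[
\pi(t)=\Gamma(\cdot,t)_\#\big(aE_0\one_{\{\tau>t\}}\,d\eta\big),\qquad\sigma(t)=\mu(t)-\pi(t).
\]
By \eqref{dictionary}, $y_0$ pushes $E_0\,d\eta$ forward to $e_0\,dx$, and $\tau=\tau_0\circ y_0$ almost everywhere on $\{E_0>0\}$. So \eqref{transport-e} gives $\pi(t)\le e(t)\,dx\le\mu(t)$. The last computation in the proof of Proposition \ref{prop:breaking} gives $\pi_t+(u\pi)_x=-\alpha b$. Since $\pi$ is right continuous, $\sigma$ satisfies the hypotheses of Lemma \ref{lem:quantile}. Also $\sigma(0)=(y_0)_\#((V_{0,\xi}-aE_0)\,d\eta)$. Conservation of the mass of $\sigma$ shows that $\mu(t)(\R)=V_\infty(t)$.

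Fix $\xi$. Let $\gamma$ be the characteristic given by Lemma \ref{lem:quantile} for
\[
x_0=y_0(\xi),\qquad c=\int_{-\infty}^\xi(V_{0,\xi}-aE_0)\,d\eta.
\]
For almost every $\eta$ with $E_0(\eta)>0$ we have $y_{0,\xi}(\eta)>0$, so $y_0(\eta)-y_0(\xi)$ is nonzero and has the sign of $\eta-\xi$. By Lemma \ref{lem:notouch}, the same is true of $\Gamma(\eta,t)-\gamma(t)$ for $t<\tau(\eta)$. Therefore
\[
\pi(t)\big((-\infty,\gamma(t))\big)=\pi(t)\big((-\infty,\gamma(t)]\big)=\int_{-\infty}^\xi aE_0\one_{\{\tau>t\}}\,d\eta=V(\xi,t)-c.
\]
Adding the inequalities for $\sigma$, we obtain
\begin{equation}\label{sandwich2}
\mu(t)\big((-\infty,\gamma(t))\big)\le V(\xi,t)\le\mu(t)\big((-\infty,\gamma(t)]\big)\quad\text{for all }t\ge0.
\end{equation}
For almost every $t$ these are equalities, and \eqref{newton} becomes $\ddot\gamma=\frac12V(\xi,t)-\frac14V_\infty(t)$. Since $\gamma(0)=y_0(\xi)$ and $\dot\gamma(0)=U_0(\xi)$, it follows that $\gamma=y(\xi,\cdot)$.

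Thus every $y(\xi,\cdot)$ is a characteristic. By Lemma \ref{lem:notouch}, $y(\xi,\tau(\xi))=\Gamma(\xi,\tau(\xi))$ for almost every $\xi$ with $\tau(\xi)<\infty$, which proves \eqref{fixed}. It remains to identify $\Eul(X^a(t))$. We have $U=y_t=u\circ y$. Lemma \ref{lem:char} gives $\int_{y(\xi_1,t)}^{y(\xi_2,t)}\rho\,dx=\int_{\xi_1}^{\xi_2}r_0\,d\xi$, that is, $\rho\,dx=y_\#(r\,d\xi)$. Finally, both $\mu(t)$ and $y_\#(V_\xi\,d\xi)$ satisfy \eqref{sandwich2} for every $\xi$. As $y(\cdot,t)$ is onto, their distribution functions agree at every point where neither has an atom, and so the measures coincide.
\end{proof}

\begin{theorem}\label{thm:unique}
\textup{(i)} For every continuous $\alpha:\R\to[0,1]$ and every $Y_0\in\D$ there is an $\alpha$-dissipative solution with initial data $Y_0$.

\textup{(ii)} If $\alpha$ has a modulus that satisfies \eqref{osgood}, in particular if $\alpha$ is Lipschitz, then this solution is unique. Denote it by $T_t^\alpha Y_0$. The operators $T_t^\alpha$ form a semigroup on $\D$ that leaves each $\D^M$ invariant, and $T^\alpha_t\Eul(X_0)=\Eul(X(t))$ for every Lagrangian $\alpha$-dissipative solution $X$.

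\textup{(iii)} If a modulus $\omega$ violates \eqref{osgood}, then there are $\alpha:\R\to[0,1)$ with modulus $\omega$ and $Y_0\in\D$ with $\rho_0=0$ that admit two different $\alpha$-dissipative solutions.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:rep}, $Y_0$ has a representative. Part (i) follows from Lemma \ref{lem:exist} and Proposition \ref{prop:LtoE}. Uniqueness follows from Proposition \ref{prop:EtoL} and Corollary \ref{cor:lagunique}. It implies the semigroup property, since Definitions \ref{def:weak} and \ref{def:alpha} are invariant under forward time shifts. The remaining claims in (ii) follow from Proposition \ref{prop:LtoE} and \eqref{lagsys}. Part (iii) is proved in Example \ref{ex:nonunique}.
\end{proof}

\section{The Lipschitz stability}\label{sec:lip}

Let $\Lambda$ be the set of Lipschitz functions $\alpha:\R\to[0,1]$, and let $\Lambda_L$ consist of those with $\|\alpha'\|_\infty\le L$. As in \cite{GT2}, we treat $\alpha$ as part of the data. Throughout this section, $C$ denotes constants that depend only on $L$ and $M$.

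We measure functions in $L^\infty$ and densities in $L^1$, so that a common relabeling changes nothing. A single infimum over representatives then yields a metric, just as for the Fr\'echet distance between curves. The jump of $V_\xi$ at wave breaking is handled by combining two earlier ideas. From \cite{GN} we take a function $g$ that deducts the loss in advance, and the weighting of energy by $U$. From the transport metric of \cite{BC} we take the principle that energy which is about to break should be cheap to remove. This is the role of the condition $\psi(0)=0$ below.

\begin{definition}
For $X\in\F$ and $\alpha\in\Lambda$ let
\[
g=V_\xi-\alpha(y)E,\qquad W=(1+|U|)E,\qquad R(\xi,\eta)=\frac{\int_\xi^\eta r(\zeta)\,d\zeta}{1+y(\eta)-y(\xi)}\quad(\xi\le\eta).
\]
For a Lipschitz function $\psi$ on $[0,\infty)$ put $[\psi]=\max(\|\psi\|_\infty,\|(1+s)\psi'(s)\|_\infty)$, and let $\Psi=\{\psi\mid\psi(0)=0,\ [\psi]\le1\}$. With the convention $\psi(\infty)=0$, define
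\begin{align*}
\tilde d\big((X,\alpha),(\bar X,\bar\alpha)\big)&=\|\alpha-\bar\alpha\|_\infty+\|y-\bar y\|_\infty+\|U-\bar U\|_\infty+\|R-\bar R\|_\infty\\
&\quad+\|g-\bar g\|_1+\int_\R\sup_{\psi\in\Psi}\big|W\psi(\tau)-\bar W\psi(\bar\tau)\big|\,d\xi.
\end{align*}
\end{definition}

The supremum is taken separately for each $\xi$. It is measurable, because $\Psi$ is separable under locally uniform convergence. If $V_\infty\le M$ and $h=y(\eta)-y(\xi)$, then Definition \ref{def:F}(ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
|U(\eta)-U(\xi)|\le\sqrt{Mh},\qquad\Big|\int_\xi^\eta r\,d\zeta\Big|\le\sqrt{Mh},\qquad|R|\le\tfrac12\sqrt M.
\end{equation}
Thus $\tilde d$ is finite. It is symmetric and satisfies the triangle inequality.

\begin{definition}
For $(Y,\alpha),(\bar Y,\bar\alpha)\in\D\times\Lambda$ let
\[
d\big((Y,\alpha),(\bar Y,\bar\alpha)\big)=\inf\big\{\tilde d\big((X,\alpha),(\bar X,\bar\alpha)\big)\bigm|\Eul(X)=Y,\ \Eul(\bar X)=\bar Y\big\}.
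\]
\end{definition}

A stability estimate is only informative if the distance can be compared with familiar quantities. The next proposition does this in both directions.

\begin{proposition}\label{prop:metric}
The function $d$ is a metric on $\D\times\Lambda$. Let $Y,\bar Y\in\D^M$ and $D=d((Y,\alpha),(\bar Y,\bar\alpha))$. Then, for $x_1<x_2$ and $\phi\in W^{1,\infty}(\R)$,
\begin{subequations}\label{lower}
\begin{gather}
\|u-\bar u\|_\infty\le D+\sqrt{MD},\label{lower-u}\\
\Big|\int_{x_1}^{x_2}(\rho-\bar\rho)\,dx\Big|\le(1+x_2-x_1+\sqrt M)D+2\sqrt{MD},\label{lower-rho}\\
\Big|\int\phi\,d(\mu-\bar\mu)-\int\phi\,(\alpha e-\bar\alpha\bar e)\,dx\Big|\le(\|\phi\|_\infty+M\|\phi'\|_\infty)D.\label{lower-mu}
\end{gather}
\end{subequations}
Conversely,
\begin{equation}\label{upper}
\begin{split}
D&\le(1+M)\big(\|\alpha-\bar\alpha\|_\infty+\|u-\bar u\|_\infty\big)+\|\rho-\bar\rho\|_2\\
&\quad+|\mu-\bar\mu|(\R)+(3+2\|\bar u\|_\infty)\|e-\bar e\|_1.
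\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Relabeling by $f\in G$ composes $y$, $U$, and $R$ with the surjection $f$. It replaces $g$ and $W\psi(\tau)$ by their compositions with $f$, multiplied by $f_\xi$. Hence $\tilde d$ is unchanged if both arguments are relabeled by the same $f$. Let $X_1,X_2$ represent $Y_1,Y_2$, and let $X_2',X_3$ represent $Y_2,Y_3$. By Proposition \ref{prop:rep}(ii) we can relabel the two pairs so that $X_2=X_2'$. The triangle inequality for $d$ thus follows from the one for $\tilde d$.

It suffices to prove \eqref{lower} when $D$ is the value of $\tilde d$ on arbitrary representatives. For \eqref{lower-u}, write $u\circ y-\bar u\circ y=(U-\bar U)+(\bar u\circ\bar y-\bar u\circ y)$. Next let $h=y(\eta)-y(\xi)$ and $\bar h=\bar y(\eta)-\bar y(\xi)$. By \eqref{CS},
\begin{equation}\label{rdiff}
\Big|\int_\xi^\eta(r-\bar r)\,d\zeta\Big|=\big|(1+h)(R-\bar R)+(h-\bar h)\bar R\big|\le(1+h+\sqrt M)D.
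\end{equation}
Choose $y(\xi)=x_1$ and $y(\eta)=x_2$. Moving an endpoint by at most $D$ changes an integral of $\bar\rho$ by at most $\sqrt{MD}$, and \eqref{lower-rho} follows. The left hand side of \eqref{lower-mu} equals $|\int(\phi(y)g-\phi(\bar y)\bar g)\,d\xi|$, and $\|g\|_1\le M$, which proves \eqref{lower-mu}. If $d$ vanishes, we get in turn $\alpha=\bar\alpha$, $u=\bar u$, $\rho=\bar\rho$, $e=\bar e$, and $\mu=\bar\mu$. So $d$ is a metric.

For \eqref{upper}, take the representatives from Proposition \ref{prop:rep}(i). By \eqref{dictionary}, $\|R-\bar R\|_\infty\le\|\rho-\bar\rho\|_2$ and
\[
\|g-\bar g\|_1\le|\mu-\bar\mu|(\R)+\|e-\bar e\|_1+M\|\alpha-\bar\alpha\|_\infty.
\]
Every $\psi\in\Psi$ satisfies $|\psi(s)-\psi(\bar s)|\le|\log(s/\bar s)|$. For numbers $e\ge\bar e>0$ this gives
\[
\big|e\,\psi(2/\sqrt e)-\bar e\,\psi(2/\sqrt{\bar e})\big|\le e-\bar e+\tfrac12\bar e\log(e/\bar e)\le\tfrac32(e-\bar e),
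\]
and the final bound also holds for $\bar e=0$. By \eqref{dictionary}, the last term of $\tilde d$ is therefore at most $M\|u-\bar u\|_\infty+\frac32(1+\|\bar u\|_\infty)\|e-\bar e\|_1$.
\end{proof}

\begin{remark}
If $\rho=\bar\rho=0$ and $\mu,\bar\mu$ are absolutely continuous, then both $|\mu-\bar\mu|(\R)$ and $\|e-\bar e\|_1$ are at most $2\sqrt M\|u_x-\bar u_x\|_2$. For the Hunter--Saxton equation with fixed $\alpha$, the distance is thus controlled by the usual norm $\|u-\bar u\|_\infty+\|u_x-\bar u_x\|_2$.
\end{remark}

We turn to the time evolution. Let $\alpha,\bar\alpha\in\Lambda_L$, and let $X$ and $\bar X$ be Lagrangian $\alpha$- and $\bar\alpha$-dissipative solutions whose initial energies are at most $M$. From now on $\tau$ and $\bar\tau$ are the breaking times of the initial data, and
\begin{gather*}
D=\tilde d\big((X_0,\alpha),(\bar X_0,\bar\alpha)\big),\qquad\delta(t)=\|y(t)-\bar y(t)\|_\infty,\qquad m=\tau_\#(E_0\,d\xi),\\
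B(t)=1+L(1+t)^2,\qquad n=(1+|\bar U_0|)\sup_{\psi\in\Psi}\big|E_0\psi(\tau)-\bar E_0\psi(\bar\tau)\big|.
\end{gather*}
Since $|W_0-(1+|\bar U_0|)E_0|\le DE_0$, we have
\begin{equation}\label{nbound}
\|n\|_1\le(1+M)D.
\end{equation}
By Lemma \ref{lem:invariant} and \eqref{fixed}, the densities $g$ and $W\psi(\tau)$ associated with $X(t)$ are
\begin{equation}\label{gW}
V_{0,\xi}-\alpha\big(y(\xi,\min(t,\tau))\big)E_0\qquad\text{and}\qquad(1+|U(t)|)E_0\,\psi\big((\tau-t)_+\big).
\end{equation}

The following lemma separates the effect of the initial difference, which grows polynomially, from the feedback through the breaking positions.

\begin{lemma}\label{lem:key}
For $t\ge0$ and $j=1,2$,
\begin{align}
\|P_j(t)-\bar P_j(t)\|_1&\le C(1+t)^jB(t)D+L\int_{(0,t]}(t-s)^j\delta(s)\,dm(s),\label{Pest}\\
\|g(t)-\bar g(t)\|_1&\le CB(t)D+LM\max_{[0,t]}\delta.\label{gest}
\end{align}
\end{lemma}

\begin{proof}
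Fix $t$ and $\xi$. For $s\ge0$ define $\beta(s)=\bar\alpha(\bar y(\xi,\min(s,t)))$ and
\[
\psi_0(s)=\beta(0)-\beta(s),\qquad\psi_j(s)=\beta(0)t^j-\beta(s)(t-s)_+^j,\quad j=1,2.
\]
The functions $\psi_j$ vanish at $0$, are bounded by $(1+t)^j$, and are constant on $[t,\infty)$. Since $|\beta'|\le L(|\bar U_0(\xi)|+\frac14Mt)$, we get $[\psi_j]\le C(1+t)^jB(t)(1+|\bar U_0(\xi)|)$. Hence
\begin{equation}\label{psiest}
\big|E_0\psi_j(\tau)-\bar E_0\psi_j(\bar\tau)\big|\le C(1+t)^jB(t)\,n,\qquad j=0,1,2.
\end{equation}
Furthermore,
\begin{equation}\label{betaest}
|\alpha(y(\xi,s))-\beta(s)|\le D+L\delta(s),\qquad0\le s\le t.
\end{equation}
Let $k=V_{0,\xi}-\beta(0)E_0-\bar g(0)=g(0)-\bar g(0)+(\alpha(y_0)-\beta(0))E_0$. By \eqref{betaest}, $\|k\|_1\le CD$.

By \eqref{def:P}, \eqref{fixed}, and \eqref{gW} we have $\bar P_j(t)=t^j\bar g(0)+\bar E_0\psi_j(\bar\tau)$ and $\bar g(t)=\bar g(0)+\bar E_0\psi_0(\bar\tau)$. Writing $P_j(t)$ and $g(t)$ in terms of the same functions $\psi_j$, we obtain
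\begin{align*}
P_j(t)-\bar P_j(t)&=t^jk+E_0\psi_j(\tau)-\bar E_0\psi_j(\bar\tau)-\big(\alpha(y(\xi,\tau))-\beta(\tau)\big)(t-\tau)_+^jE_0,\\
g(t)-\bar g(t)&=k+E_0\psi_0(\tau)-\bar E_0\psi_0(\bar\tau)-\big(\alpha(y(\xi,\min(t,\tau)))-\beta(\tau)\big)E_0.
\end{align*}
Terms with the factor $E_0$ are absent where $\tau=\infty$. Now integrate the absolute values over $\xi$, and use \eqref{nbound}, \eqref{psiest}, and \eqref{betaest}.
\end{proof}

\begin{theorem}\label{thm:lagstab}
With $K$ as in \eqref{def:K} for a suitable $C=C(L,M)$,
\[
\tilde d\big((X(t),\alpha),(\bar X(t),\bar\alpha)\big)\le K(t)\,\tilde d\big((X_0,\alpha),(\bar X_0,\bar\alpha)\big)\quad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
By \eqref{explicity} and \eqref{Pest}, for all $t'\le t$,
\[
\delta(t')\le C(1+t)^2B(t)D+\frac L8\int_{(0,t']}(t'-s)^2\delta(s)\,dm(s).
\]
Put $\Delta=(1+t)^2B(t)e^{\lambda(t)}D$. Lemma \ref{lem:gronwall}(i) gives $\max_{[0,t]}\delta\le C\Delta$. Then \eqref{explicitU}, \eqref{Pest}, and \eqref{gest} yield
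\[
\|U(t)-\bar U(t)\|_\infty\le C(1+Lt)\Delta,\qquad\|g(t)-\bar g(t)\|_1\le C\Delta.
\]

If $\psi\in\Psi$, then $s\mapsto\psi((s-t)_+)$ belongs to $(1+t)\Psi$. Also $1+|\bar U(t)|\le(1+\frac14Mt)(1+|\bar U_0|)$. By \eqref{gW}, the last term of $\tilde d$ at time $t$ is therefore at most
\[
M\|U(t)-\bar U(t)\|_\infty+(1+\tfrac14Mt)(1+t)\|n\|_1\le C(1+Lt)\Delta.
\]

To estimate $R$, fix $\xi\le\eta$ and let $h(t)=y(\eta,t)-y(\xi,t)$, with $\bar h$ defined likewise. By \eqref{CS}, $|\dot h|\le\sqrt{Mh}$, so $\sqrt{1+h}$ has Lipschitz constant at most $\frac12\sqrt M$. Thus $1+h(0)\le(1+\frac12\sqrt Mt)^2(1+h(t))$. Since $r$ and $\bar r$ do not depend on time, \eqref{rdiff} at time zero gives
\[
|R(t)-\bar R(t)|=\frac{\big|\int_\xi^\eta(r_0-\bar r_0)\,d\zeta+(\bar h(t)-h(t))\bar R(t)\big|}{1+h(t)}\le C(1+t)^2D+\sqrt M\delta(t)\le C\Delta.
\]
We add these estimates and note that $(1+Lt)(1+t)^2B(t)\le C(1+t^2+Lt^5)$.
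\end{proof}

We can now state the stability theorem in Eulerian coordinates.

\begin{theorem}\label{thm:main}
Let $L,M\ge0$ and $\lambda(t)=(LMt^2/4)^{1/3}$. There is a constant $C=C(L,M)$ such that the following holds.

\textup{(i)} For all $Y,\bar Y\in\D^M$, $\alpha,\bar\alpha\in\Lambda_L$, and $t\ge0$,
\[
d\big((T_t^\alpha Y,\alpha),(T_t^{\bar\alpha}\bar Y,\bar\alpha)\big)\le C(1+t^2+Lt^5)\,e^{\lambda(t)}\,d\big((Y,\alpha),(\bar Y,\bar\alpha)\big).
\]

\textup{(ii)} For $Y=(u,\rho,\mu)\in\D^M$, $\alpha\in\Lambda_L$, and $0\le s\le t$,
\[
d\big((T_t^\alpha Y,\alpha),(T_s^\alpha Y,\alpha)\big)\le C(1+\|u\|_\infty+t)(t-s).
\]

\textup{(iii)} Let $L,M>0$ and $\alpha(x)=\frac12-\frac14\sin(4Lx)$. For $t>0$, the best Lipschitz constant $K_*(t)$ of $T_t^\alpha$ on $\D^M$ with respect to $d$ satisfies
\[
K_*(t)\ge\frac{\lambda(t)\,(e^{\lambda(t)}-2)}{3t(1+LM)}.
\]
In particular, $\log K_*(t)=(LMt^2/4)^{1/3}+O(\log t)$ as $t\to\infty$.
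\end{theorem}

\begin{proof}
Let $X_0$ and $\bar X_0$ be any representatives of $Y$ and $\bar Y$. By Theorem \ref{thm:unique}(ii), $X(t)$ and $\bar X(t)$ represent $T_t^\alpha Y$ and $T_t^{\bar\alpha}\bar Y$. Taking the infimum in Theorem \ref{thm:lagstab} proves (i).

For (ii) we compare $X(t)$ with $X(s)$. Let $N=\|u\|_\infty+\frac14Mt$, which bounds $|U|$ up to time $t$. Then $y$, $U$, and $R$ are Lipschitz in time with constants $N$, $\frac14M$, and $\sqrt MN$. By \eqref{gW}, the last two terms of $\tilde d$ are at most $LMN(t-s)$ and $M(1+N+\frac14M)(t-s)$.

The lower bound in (iii) is proved in Example \ref{ex:growth}. Together with (i) it gives the asymptotic formula.
\end{proof}

An estimate of the form $e^{Ct}$ without a prefactor, as in \cite{GT2}, follows by the usual renorming argument for semigroups. The rate can be taken arbitrarily small.

\begin{corollary}
For every $\eps>0$ there is a metric $d_\eps$ on $\D^M\times\Lambda_L$ with $d\le d_\eps\le C(L,M,\eps)\,d$, in which the map $(Y,\alpha)\mapsto(T_t^\alpha Y,\alpha)$ has Lipschitz constant at most $e^{\eps t}$ for all $t\geq0$.
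\end{corollary}

\begin{proof}
Put $d_\eps((Y,\alpha),(\bar Y,\bar\alpha))=\sup_{s\ge0}e^{-\eps s}d((T_s^\alpha Y,\alpha),(T_s^{\bar\alpha}\bar Y,\bar\alpha))$. The comparison with $d$ holds because $e^{-\eps s}K(s)$ is bounded. The Lipschitz estimate follows from the semigroup property.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

\begin{example}\label{ex:blocks}
We begin with the piecewise linear data from which the other two examples are built. Let $k$ run through a finite or infinite set of consecutive positive integers. Let $m_k>0$ with $\sum_km_k=M<\infty$, and let $t_k\in(0,T]$. Let $I_k=[p_k,p_k+\frac14m_kt_k^2]$ be disjoint intervals, arranged from left to right. Define $Y_0\in\D^M$ by
\[
u_0(x)=-\int_{-\infty}^x\sum_k\frac2{t_k}\one_{I_k}\,dz,\qquad\rho_0=0,\qquad\mu_0=u_{0,x}^2\,dx,
\]
and let $X_0$ be a representative. By \eqref{dictionary}, $V_{0,\xi}=E_0$. The measure $E_0\,d\xi$ gives mass $m_k$ to $y_0^{-1}(I_k)$, where $\tau=t_k$ on $\{E_0>0\}$, and it has no mass outside these sets.

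Let $a=a_k\in[0,1]$ on $y_0^{-1}(I_k)$, and consider $X^a$. By \eqref{parabola}, $y(\cdot,t_k)$ is constant on $y_0^{-1}(I_k)$. Evaluating \eqref{explicity} at the left endpoint, we find that its value is
\begin{equation}\label{xk}
x_k=p_k+q_k-\frac18\sum_j\sgn(k-j)\,a_jm_j(t_k-t_j)_+^2,
\end{equation}
where
\[
q_k=-\frac{t_k}2\sum_{j<k}m_jt_j+\frac{t_k^2}8\Big(\sum_{j<k}m_j-\sum_{j\ge k}m_j\Big)
\]
depends on neither $(p_j)$ nor $(a_j)$. In particular $|x_k-p_k|\le MT^2$. If $a_k=\alpha(x_k)$ for all $k$, then $\Eul(X^a(t))$ is an $\alpha$-dissipative solution by Proposition \ref{prop:LtoE}.
\end{example}

\begin{example}\label{ex:nonunique}
Here we prove Theorem \ref{thm:unique}(iii). Let $\omega$ be a modulus for which the integral in \eqref{osgood} is finite. Put $h_k=2^{-k}$, choose $k_0\ge1$ with $\omega(h_{k_0})<1$, and for $k\ge k_0$ let
\[
m_k=\Big(\frac{16h_k}{\omega(h_k)}\Big)^{1/3},\qquad t_k=\sum_{j>k}m_j.
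\]
Since $h/\omega(h)$ is nondecreasing,
\[
\int_{h_k}^{2h_k}\frac{dh}{(h^2\omega(h))^{1/3}}\ge\Big(\frac{h_k}{\omega(h_k)}\Big)^{1/3}\log2,
\]
so $M=\sum_km_k$ is finite. We use Example \ref{ex:blocks} with $T=M$ and $p_k=(2MT^2+2)k$.

Let $x_k$ be the points \eqref{xk} for the choice $a_j=0$, and let $\bar x_k$ be those for the choice $\bar a_j=\omega(h_j)$. As the times $t_j$ decrease,
\[
\bar x_k-x_k=\frac18\sum_{j>k}\omega(h_j)m_j(t_k-t_j)^2\ge\frac18\omega(h_{k+1})m_{k+1}^3=h_k.
\]
For $j\ne k$, both $x_j$ and $\bar x_j$ are at distance at least $2$ from $\bar x_k$. Define
\[
\alpha(x)=\sup_{k\ge k_0}\big(\omega(h_k)-\omega(|x-\bar x_k|)\big)_+.
\]
Then $0\le\alpha\le\omega(h_{k_0})<1$, and $\alpha$ has modulus $\omega$ because $\omega$ is subadditive. The $k$th term vanishes when $|x-\bar x_k|\ge h_k$. Hence $\alpha(x_k)=0=a_k$ and $\alpha(\bar x_k)=\bar a_k$ for every $k$, and both choices give $\alpha$-dissipative solutions with initial data $Y_0$. The first has energy $M$ at all times. The second has energy less than $M$ for every $t>0$.
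\end{example}

\begin{example}\label{ex:growth}
Finally we prove the lower bound in Theorem \ref{thm:main}(iii). Let $\alpha(x)=\frac12-\frac14\sin(4Lx)$, so that $\alpha=\frac12$ and $\alpha'=-L$ on $\frac\pi{2L}\mathbb Z$. Fix $T>0$ and write $\lambda=\lambda(T)$. In Example \ref{ex:blocks} take
\[
m_k=\frac MN,\qquad t_k=\frac{kT}N,\qquad k=1,\dots,N.
\]
Choose $p_1,\dots,p_N$ successively so that the intervals $I_k$ are disjoint and ordered, and so that the points \eqref{xk} with all $a_j=\frac12$ lie in $\frac\pi{2L}\mathbb Z$. Let $Y_h$ be the initial data obtained by replacing every $p_k$ by $p_k+h$. It is represented by $(y_0+h,U_0,0,V_0)$, and therefore
\begin{equation}\label{shift}
d\big((Y_h,\alpha),(Y_0,\alpha)\big)\le(1+LM)|h|.
\end{equation}

The breaking positions of the solution starting from $Y_h$ are given recursively by
\[
x_k(h)=p_k+h+q_k-\frac M{8N}\sum_{j<k}\alpha(x_j(h))(t_k-t_j)^2.
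\]
They are smooth in $h$, and $x_k(0)\in\frac\pi{2L}\mathbb Z$. Thus $\delta_k=x_k'(0)$ satisfies
\begin{equation}\label{recursion}
\delta_k=1+\frac{LM}{8N}\sum_{j<k}(t_k-t_j)^2\delta_j.
\end{equation}
Let $v(h)$ be the limit of $u(x,T)$ as $x\to\infty$ for this solution. By \eqref{explicitU},
\[
v'(0)=\frac{LM}{4N}\sum_{k=1}^N(T-t_k)\delta_k.
\]
Iterating \eqref{recursion}, we obtain
\[
v'(0)=\sum_{n\ge1}\Big(\frac{LM}{4T}\Big)^n\Big(\frac TN\Big)^n\sum_{k_1<\dots<k_n}(T-t_{k_n})\prod_{i=1}^{n-1}\frac{(t_{k_{i+1}}-t_{k_i})^2}2.
\]
For fixed $n$, the inner sum multiplied by $(T/N)^n$ is a Riemann sum for
\[
\int_{0<s_1<\dots<s_n<T}(T-s_n)\prod_{i=1}^{n-1}\frac{(s_{i+1}-s_i)^2}2\,ds=\frac{T^{3n-1}}{(3n-1)!}.
\]
All terms are nonnegative, so Fatou's lemma gives
\[
\liminf_{N\to\infty}v'(0)\ge\frac\lambda T\sum_{n\ge1}\frac{\lambda^{3n-1}}{(3n-1)!}=\frac\lambda{3T}\sum_{\zeta^3=1}\zeta e^{\zeta\lambda}>\frac{\lambda(e^\lambda-2)}{3T}.
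\]
Fix $N$ so large that $v'(0)$ exceeds the last expression. Every representative of $T_T^\alpha Y_h$ has $U(+\infty)=v(h)$, and hence
\begin{equation}\label{atinfinity}
d\big((T_T^\alpha Y_h,\alpha),(T_T^\alpha Y_0,\alpha)\big)\ge|v(h)-v(0)|.
\end{equation}
Combining \eqref{shift} and \eqref{atinfinity} and letting $h\to0$ proves the claim.

The metric entered only through \eqref{shift} and \eqref{atinfinity}. Up to a constant factor, the same lower bound therefore holds for every metric on $\D^M$ in which a translation by $h$ moves each state by at most $C|h|$ and the limit of $u$ at $+\infty$, where it exists, is a Lipschitz function of the state.
\end{example}

\end{document}
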